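\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathsf X}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Prob}{\mathscr P}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\q}{\mathsf q}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Ricci curvature bounds of infinite and negative dimension\\ are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
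We prove the local-to-global property for the $\CD(K,\infty)$ condition, and for the reduced condition $\CD^*(K,N)$ with $N<0$, on complete length spaces that are essentially non-branching or infinitesimally Hilbertian. We assume neither local compactness nor that the measures of finite entropy form a geodesic space. In particular, $\RCD(K,\infty)$ is a local property of complete length spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{St1,St2} and Lott--Villani \cite{LV} expresses a lower Ricci bound through the convexity of an entropy along Wasserstein geodesics. For $1\le N<\infty$ it makes the space locally doubling, hence proper. There is no such control when $N=\infty$, nor in the weaker range $N<0$, introduced by Ohta \cite{Oh} and developed in \cite{MRS,MR}. The basic infinite dimensional example, a Hilbert space with a Gaussian measure, is not locally compact.

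A curvature bound should be verifiable in a neighbourhood of each point. For the synthetic conditions this can fail: Rajala \cite{Ra16} constructed branching, non-Riemannian geodesic spaces that are locally $\CD(0,4)$ and satisfy no global $\CD(K,\infty)$ condition. For finite $N>1$ and essentially non-branching length spaces, the problem was settled through the work of Bacher--Sturm \cite{BS}, Cavalletti--Sturm \cite{CS}, Cavalletti--Milman \cite{CM} and Li \cite{Li}.

In the other two ranges, the results known to us all carry further hypotheses. Sturm \cite[Theorem 4.17]{St1} treats $\CD(K,\infty)$ on compact non-branching spaces, assuming that the measures of finite entropy form a geodesic space; see also \cite[Chapter 30]{Vi} and \cite[Section 6]{AGS2}. Magnabosco and Rigoni \cite[Theorem 4.4]{MR} treat $N<0$ on locally compact, essentially non-branching spaces under the same assumption, and obtain the condition for every $K'<K$. That assumption is itself global. It says that distant measures can be interpolated without the mass collapsing onto a null set, which is a large part of what one wants to prove. Ambrosio, Mondino and Savar\'e \cite{AMS} avoid it in the Riemannian case, by way of the Bakry--\'Emery condition, for locally compact spaces covered by subsets that are themselves $\RCD$ spaces. Recently Ambrosio, Nobili, Renzi and Vitillaro \cite{ANRV} studied infinitesimally Hilbertian spaces satisfying only the local $\CD(K,\infty)$ inequality, and proved local strong convexity of the entropy when the measure is locally doubling.

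In this paper we remove these hypotheses. Our main result, Theorem \ref{thm:main}, states that \emph{a complete and separable length space which satisfies $\CD^*(K,N)$ locally, with $N=\infty$ or $N<0$, satisfies it globally, as soon as it is locally essentially non-branching or locally infinitesimally Hilbertian}. For $N=\infty$ the measure need only be locally finite, with full support. It follows that $\RCD(K,\infty)$ is a local property and passes to covering spaces. For $N<0$ the measure is required to be finite on bounded sets. Alternatively, it may blow up on a set containing no non-constant geodesic, as in the model spaces of \cite{MRS,MR}, if the space is locally compact. When $K$ and $N$ are both negative, we construct interpolations only at distances below $\pi\sqrt{N/K}$, which is the range where the inequality is not void (Remark \ref{rem:range}).

The proof has two parts. In Section \ref{sec:3} we show that the entropy inequality holds along \emph{every} absolutely continuous Wasserstein geodesic. In the Hilbertian case we follow the principle of Daneri--Savar\'e \cite{DS} and the first variation argument of Ambrosio--Gigli--Savar\'e \cite{AGS2}, together with Rajala's interpolations of bounded density \cite{Ra12}. The heat flow, which does not respect a local hypothesis, is replaced by a single elliptic problem. This needs no doubling property and works equally for $N<0$.

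In Section \ref{sec:4} we show that absolutely continuous geodesics exist. As in the globalization theorem of Burago--Gromov--Perelman \cite{BGP}, we argue by induction on the length, using completeness in place of compactness. The inductive step is a version of Birkhoff's curve shortening in the Wasserstein space. Its key feature is that it contracts upper bounds on densities: an almost minimizing path with arbitrarily large densities is turned into one whose densities are bounded in terms of the endpoints.

\section{Setting and preliminary results}

\subsection{Metric spaces and Wasserstein geodesics}

Throughout, $(\X,\di)$ is complete and separable, and $W$ is the quadratic Wasserstein distance on $\Prob_2(\X)$. Geodesics $\gamma\colon[0,1]\to\X$ are minimizing and have constant speed. We write $\ell(\gamma)=\di(\gamma_0,\gamma_1)$ and $e_t(\gamma)=\gamma_t$. A geodesic with endpoints in $\bar B(o,s)$ lies in $\bar B(o,2s)$.

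A \emph{plan} is a probability measure $\ppi$ on geodesics such that $(e_0,e_1)_\sharp\ppi$ is an optimal coupling between measures in $\Prob_2(\X)$. We put $\mu_t=(e_t)_\sharp\ppi$. We also use this terminology for finite measures, after normalization. The following facts are standard \cite{Lis,Vi}.
\begin{itemize}
\item[(W1)] Every geodesic of $\Prob_2(\X)$ is induced by a plan. Restricting a plan to a time interval, or multiplying it by a bounded non-negative function, gives a plan. If a part of an optimal coupling is replaced by an optimal coupling with the same marginals, the result is optimal.
\item[(W2)] Let $0=t_0<\dots<t_k=1$ and $W(\nu_i,\nu_{i+1})=(t_{i+1}-t_i)W(\nu_0,\nu_k)$ for all $i$. Any gluing of optimal couplings of consecutive measures couples $\nu_0$ and $\nu_k$ optimally, and is concentrated on points with $\di(x_i,x_j)=|t_i-t_j|\di(x_0,x_k)$. Any concatenation of plans between consecutive measures is a plan.
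\end{itemize}

\begin{lemma}\label{lem:length}
Let $\ppi$ be a plan and $s\in(0,1)$.
\begin{itemize}
\item[(i)] $\ell(\gamma)$ agrees $\ppi$-a.e.\ with a Borel function of $\gamma_s$.
\item[(ii)] If $\ell$ belongs $\ppi$-a.e.\ to an interval $J$ and $t\in[0,1]$, then every optimal coupling of $\mu_s$ and $\mu_t$ is concentrated on $\{\di\in|t-s|J\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Glue $(e_0,e_s)_\sharp\ppi$ and $(e_s,e_1)_\sharp\ppi$ independently given the middle point $z$. By (W2), the conditionally independent variables $\di(x,z)/s$ and $\di(z,y)/(1-s)$ coincide, so they are functions of $z$. For (ii), if $t>s$, glue the given coupling with $(e_0,e_s)_\sharp\ppi$ and use (W2). The case $t<s$ is symmetric.
\end{proof}

\subsection{Reference measures and the curvature-dimension condition}

Fix $K\in\R$ and $N\in(-\infty,0)\cup\{\infty\}$. The reference measure $\m$ is a Borel measure with full support. If $N=\infty$, we assume that it is locally finite. If $N<0$, we allow the quasi-Radon measures of \cite{MRS,MR}: $\m$ is locally finite outside a closed set $\mathcal S_\m$ with empty interior and $\m(\mathcal S_\m)=0$. A measure $\mu$ is \emph{bounded} if $\mu\le\Lambda\m$ for some $\Lambda$. A plan is \emph{regular} if $\mu_t=\rho_t\m$ is absolutely continuous for every $t\in[0,1]$.

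Set $V(r)=\log r$ if $N=\infty$, $V(r)=r^{-1/N}$ if $N<0$, and $U(r)=rV(r)$. The entropy of $\mu=\rho\m$ is
\[
S(\mu)=\int U(\rho)\de\m=\int V(\rho)\de\mu ,
\]
and $S(\mu)=+\infty$ if $\mu\not\ll\m$. For $N=\infty$ it is well defined on measures concentrated on a set of finite $\m$-measure. It is well defined on all of $\Prob_2(\X)$ if
\begin{equation}\label{eq:growth}
\int e^{-C\di^2(o,\cdot)}\de\m<\infty\qquad\text{for some $C>0$ and $o\in\X$.}
\end{equation}

Let $D=\pi\sqrt{N/K}$ if $K<0$ and $N<0$, and $D=\infty$ otherwise. For $\theta\in[0,D)$, let $t\mapsto\Phi^t_\theta(a,b)$ be the solution with $f(0)=a$ and $f(1)=b$ of
\begin{equation}\label{eq:ode}
f''=K\theta^2\quad(N=\infty),\qquad\qquad f''=-\tfrac KN\theta^2f\quad(N<0).
\end{equation}
Explicitly,
\[
\Phi^t_\theta(a,b)=\begin{cases}(1-t)a+tb-\frac K2t(1-t)\theta^2&\text{if }N=\infty,\\[2pt]
\sigma^{(1-t)}(\theta)\,a+\sigma^{(t)}(\theta)\,b&\text{if }N<0.\end{cases}
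\]
Here, with $\omega=\theta\sqrt{|K/N|}$, the coefficient $\sigma^{(t)}(\theta)$ is $\sin(t\omega)/\sin\omega$, $t$ or $\sinh(t\omega)/\sinh\omega$ according as $K\theta^2$ is negative, zero or positive. For $\theta\ge D$ and $0<t<1$ we put $\Phi^t_\theta=+\infty$. When $N<0$, only $a,b\ge0$ will occur.

The function $\Phi^t_\theta$ is affine and non-decreasing in $(a,b)$, and monotone in $\theta$. For a compact interval $J\subset[0,D)$, let $\theta_J=\min J$ if $K\ge0$ and $\theta_J=\max J$ if $K<0$. Then
\begin{equation}\label{eq:mono}
\Phi^t_\theta\le\Phi^t_{\theta_J}\qquad\text{for all }\theta\in J.
\end{equation}

\begin{definition}
The condition $\CD^*(K,N)$ holds for the pair $\mu_0=\rho_0\m$, $\mu_1=\rho_1\m$ if there are a geodesic $(\mu_t)$ in $\Prob_2(\X)$ joining them and an optimal coupling $\q$ such that
\begin{equation}\label{eq:CD}
S(\mu_t)\le\int\Phi^t_{\di(x,y)}\big(V(\rho_0(x)),V(\rho_1(y))\big)\de\q(x,y)\qquad\text{for all }t\in(0,1).
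\end{equation}
If $N<0$, the same is required with every $N'\in[N,0)$ in place of $N$.

The condition holds \emph{locally} if every point is the centre of a ball such that it holds for all pairs of finite entropy supported in that ball. It holds \emph{globally} if it holds for all pairs of finite entropy in $\Prob_2(\X)$ that have an optimal coupling concentrated on $\{\di<D\}$, and if \eqref{eq:growth} holds when $N=\infty$.
\end{definition}

For $N=\infty$ this is Sturm's condition $\CD(K,\infty)$. In the local condition the geodesic may leave the ball, so no convex neighbourhood is assumed to exist.

\begin{remark}\label{rem:range}
The restriction to $\{\di<D\}$ is empty unless $K<0$ and $N<0$. In that case the right-hand side of \eqref{eq:CD} is infinite for every optimal coupling of an excluded pair. For such pairs \cite{Oh} asks only for a Wasserstein geodesic, which exists if $\X$ is geodesic. The definition in \cite{MR} asks for a geodesic of finite entropy. We do not prove this last property for the excluded pairs.
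\end{remark}

\begin{lemma}\label{lem:max}
Let $\theta<D$ and $0=t_0<\dots<t_n=1$. Suppose that real numbers $f_0,\dots,f_n$ satisfy
\[
f_i\le\Phi^{\lambda_i}_{(t_{i+1}-t_{i-1})\theta}(f_{i-1},f_{i+1}),\qquad\lambda_i=\frac{t_i-t_{i-1}}{t_{i+1}-t_{i-1}},\qquad0<i<n .
\]
Then $f_i\le\Phi^{t_i}_\theta(f_0,f_n)$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the numbers $\Phi^{t_i}_\theta(f_0,f_n)$ satisfy the hypothesis with equality. So $g_i=f_i-\Phi^{t_i}_\theta(f_0,f_n)$ satisfies $g_0=g_n=0$ and $g_i\le a_ig_{i-1}+b_ig_{i+1}$, where $a_i,b_i>0$ are the coefficients of the affine function in the hypothesis. Choose $\omega\in(\pi\theta/D,\pi)$ and put $h_i=\cos(\omega(t_i-\frac12))>0$. For $0<\lambda<1$, the ratio $\sin(\lambda x)/\sin x$ exceeds $\lambda$ and is strictly increasing in $x\in(0,\pi)$. Hence $h_i>a_ih_{i-1}+b_ih_{i+1}$, and $g_i/h_i$ cannot have a positive maximum.
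\end{proof}

\subsection{Essentially non-branching and infinitesimally Hilbertian spaces}

A set of geodesics is \emph{non-branching} if two of its elements that agree on some interval $[0,s]$, $s>0$, are equal. Following \cite{RS}, we call the space \emph{locally essentially non-branching} if every point is the centre of a ball with this property: every plan between absolutely continuous measures supported in the ball is concentrated on a non-branching set.

We write $|\nabla f|$ for the minimal weak upper gradient, a local object for which we refer to \cite{AGS1,AGS2}. For Lipschitz $f$ we use two of its properties. It is bounded a.e.\ by the ascending slope of $f$. Moreover, if all time marginals of a plan are at most $C\m$, then $|f(\gamma_1)-f(\gamma_0)|\le\ell(\gamma)\int_0^1|\nabla f|(\gamma_u)\de u$ for almost every $\gamma$.

The space is \emph{locally infinitesimally Hilbertian} if every point is the centre of a ball of finite measure such that
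\begin{equation}\label{eq:par}
|\nabla(f+g)|^2+|\nabla(f-g)|^2=2|\nabla f|^2+2|\nabla g|^2\qquad\m\text{-a.e.}
\end{equation}
for all Lipschitz $f,g$ supported in the ball. Polarization then defines a symmetric bilinear form $\langle\nabla f,\nabla g\rangle$, which obeys the Leibniz and chain rules. An $\RCD(K,\infty)$ space is a $\CD(K,\infty)$ space whose Cheeger energy is quadratic \cite{AGS2,AGMR}.

\section{Entropy inequality along regular plans}\label{sec:3}

In this section the space satisfies $\CD^*(K,N)$ locally, and it is locally essentially non-branching or locally infinitesimally Hilbertian. A ball $B(o,R)$ is \emph{small} if these local hypotheses hold in it, if $4R<D$, and if it has finite measure whenever $\m$ is locally finite. We use \eqref{eq:CD} only with the parameter $N$ itself. Consequently, for $N<0$, the results of this section also apply with any $N'\in[N,0)$ in place of $N$.

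\begin{definition}
A ball $\Omega$ contained in a small ball has \emph{property} (I) if the following holds. Let $\ppi$ be a plan concentrated on curves in $\Omega$, with $\ell\in J$ almost everywhere for a compact interval $J\subset[0,D)$. If $t\in(0,1)$ and $\mu_0,\mu_t,\mu_1$ are bounded, then
\begin{equation}\label{eq:I}
S(\mu_t)\le\Phi^t_{\theta_J}\big(S(\mu_0),S(\mu_1)\big).
\end{equation}
\end{definition}

We first show that every point is the centre of a ball with property (I).

\subsection{The essentially non-branching case}

\begin{prop}\label{prop:enb}
If the space is locally essentially non-branching and $B(o,R)$ is small, then $B(o,R/4)$ has property {\rm(I)}.
\end{prop}

\begin{proof}
Take geodesics satisfying \eqref{eq:CD} from $\mu_0$ to $\mu_t$ and from $\mu_t$ to $\mu_1$, and concatenate their plans. We obtain a plan $\ppi'$ whose marginals $\nu_s$ have finite entropy and agree with $\mu_s$ for $s=0,t,1$. Its curves lie in $\bar B(o,R/2)$, and their lengths lie in $J$ by Lemma \ref{lem:length}(ii).

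Let $0<s_1<s_2\le1$, and take a geodesic from $\nu_{s_1}$ to $\nu_{s_2}$ satisfying \eqref{eq:CD}. Insert its plan between the restrictions of $\ppi'$ to $[0,s_1]$ and to $[s_2,1]$, and call the resulting plan $\ppi''$. The plan $(\ppi'+\ppi'')/2$ is concentrated on a non-branching set, which we may take $\sigma$-compact. Restriction to $[0,s_1]$ is injective on this set, and maps $\ppi'$ and $\ppi''$ to the same measure. Hence $\ppi'=\ppi''$. Thus \eqref{eq:CD} holds along the restriction of $(\nu_s)$ to $[s_1,s_2]$, with a coupling concentrated on $\{\di\in(s_2-s_1)J\}$ by Lemma \ref{lem:length}(ii). Reversing time gives the same conclusion when $0=s_1<s_2<1$.

By \eqref{eq:mono}, the values of $S(\nu_s)$ at the times $0,\frac t2,t,\frac{1+t}2,1$ satisfy the hypothesis of Lemma \ref{lem:max} with $\theta=\theta_J$. This gives \eqref{eq:I}.
\end{proof}

\subsection{The infinitesimally Hilbertian case}

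Here we fix a small ball $B=B(o,20r)$ of finite measure in which \eqref{eq:par} holds, and write $B_s=\bar B(o,s)$. The first lemma does not use \eqref{eq:par}. Its proof is Rajala's \cite{Ra12}, adapted to the local setting and to $N<0$.

\begin{lemma}\label{lem:rajala}
There is a constant $C$ such that any two measures of equal mass, supported in $B_{8r}$ and bounded by $\Lambda\m$, are joined by a plan with $\mu_t\le C\Lambda\m$ for all $t$.
\end{lemma}

\begin{proof}
We may assume that the measures are probabilities. Put $c(\theta)=1$ if $K\ge0$. If $K<0$, put $c(\theta)=e^{-K\theta^2/8}$ for $N=\infty$ and $c(\theta)=(2\sigma^{(1/2)}(\theta))^{-N}$ for $N<0$. Then $\log c(\theta)=O(\theta^2)$. We prove the following claim.

\emph{Let $\alpha_0,\alpha_1\le\Lambda\m$ be probabilities such that they and all their midpoints are supported in $B_{16r}$. Suppose that all their optimal couplings are concentrated on $\{\di\le\theta\}$, with $\theta\le16r$. Then they have a midpoint bounded by $M\m$, where $M=c(\theta)\Lambda$.}

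The lemma follows by applying the claim dyadically. Indeed, by (W2) the support condition holds at each step, and at step $k$ we can take $\theta=2^{-k}16r$. The product of the constants converges. The dyadic measures extend to a geodesic, and the bound passes to weak limits.

To prove the claim, let $\mathcal T$ be the set of probabilities $T$ on triples $(x,z,y)$ such that $(x,y)$ is an optimal coupling of $\alpha_0,\alpha_1$, the point $z$ is a midpoint of $x$ and $y$, and the law of $z$ has a density $\rho_T$. Put $E(T)=\int(\rho_T-M)^+\de\m$.

Let $h$ be a part, of mass $a>0$, of an optimal coupling of $\alpha_0,\alpha_1$. Applying \eqref{eq:CD} to its normalized marginals, we obtain a measure $T^h$ on midpoint triples with the same outer marginals as $h$, optimally coupled. Its middle marginal has a density $\rho^h$. By (W1), the coupling in \eqref{eq:CD} is concentrated on $\{\di\le\theta\}$. Jensen's inequality gives $S(\rho^h\m/a)\ge V(1/\m(\{\rho^h>0\}))$, and so \eqref{eq:CD} yields
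\begin{equation}\label{eq:spread}
\m(\{\rho^h>0\})\ge a/M .
\end{equation}
In particular $\mathcal T\ne\emptyset$.

The functional $E$ attains its infimum. Split a minimizing sequence as $T_k=G_k+H_k$, where $G_k=\min\{1,M/\rho_{T_k}(z)\}\,T_k$. The three marginals of $G_k$ and the outer marginals of $H_k$ are bounded by a multiple of the finite measure $\m|_B$. Along a subsequence, $G_k$ converges weakly to some $G$, and the $(x,y)$-projection of $H_k$ converges to some $h$ of mass $\inf E$. The middle marginal of $G$ is at most $M\m$, so $G+T^h\in\mathcal T$ is a minimizer (with $T^0=0$).

A countable convex combination of minimizers is a minimizer. By the equality case of Jensen's inequality, its set $\{\rho_T>M\}$ contains, up to null sets, the corresponding set of each term. So there is a minimizer $T$ for which $A=\{\rho_T>M\}$ is maximal up to null sets.

Suppose that $\m(A)>0$. For small $\delta>0$, let $T'$ be the restriction of $T$ to $\{\rho_T(z)>M+\delta\}$, let $a>0$ be its mass and $h$ its $(x,y)$-projection. Choose $s>0$ with $(1-s)(M+\delta)>M$, and put $T_s=T-sT'+sT^h\in\mathcal T$. Removing $sT'$ lowers the excess $E$ by exactly $sa$, and adding $sT^h$ raises it by at most $sa$. By minimality, equality holds. Therefore $T_s$ is a minimizer and $\rho_{T_s}>M$ a.e.\ on $\{\rho^h>0\}$. Maximality of $A$ and \eqref{eq:spread} give $a\le M\m(A)$. Letting $\delta\to0$ we get $\int_A\rho_T\de\m\le M\m(A)$, which is absurd. So $\rho_T\le M$.
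\end{proof}

Let $P(\rho)=\rho U'(\rho)-U(\rho)$ be the pressure, so that $P(\rho)=\rho$ if $N=\infty$ and $P(\rho)=-\frac1N\rho^{1-1/N}$ if $N<0$. Its inverse $\beta$ is a constant times a power with exponent in $(0,1]$, and $(U'\circ\beta)'=1/\beta$. We write $\dot\Phi_\theta=\partial_t\Phi^t_\theta|_{t=0}$.

For probabilities $\nu,\mu$ supported in $B$, a \emph{potential} from $\nu$ to $\mu$ is a Kantorovich potential of the form
\[
\varphi(x)=\inf_{y\in\operatorname{supp}\mu}\big\{\tfrac12\di^2(x,y)-\tilde\varphi(y)\big\},\qquad\varphi(o)=0 .
\]
Potentials exist and are $40r$-Lipschitz on $B$. For every optimal coupling, $\varphi(x)+\tilde\varphi(y)=\frac12\di^2(x,y)$ almost everywhere. At such pairs the ascending slope of $\varphi$ at $x$ is at most $\di(x,y)$.

\begin{lemma}\label{lem:tangent}
Let $\nu=\rho\m$ and $\mu=\bar\rho\m$ be bounded probabilities supported in $B_{4r}$, and suppose that $w=P(\rho)$ is Lipschitz. Let $\varphi$ be a potential from $\nu$ to $\mu$. Then there is an optimal coupling $\q$ of $\nu$ and $\mu$ such that
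\begin{equation}\label{eq:tangent}
-\int\langle\nabla w,\nabla\varphi\rangle\de\m\le\int\dot\Phi_{\di(x,y)}\big(V(\rho(x)),V(\bar\rho(y))\big)\de\q(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_s=\rho_s\m$ and $\q$ satisfy \eqref{eq:CD} from $\nu$ to $\mu$, and let $\ppi$ be a plan inducing $(\mu_s)$. Its curves lie in $B_{8r}$. The entropies $S(\mu_s)$ are uniformly bounded and $\m(B)<\infty$, so $\mu_s(\{\rho_s>M\})\to0$ as $M\to\infty$, uniformly in $s$.

\emph{Step 1.} We show that for every bounded Borel function $\psi\ge0$,
\begin{equation}\label{eq:dir}
\liminf_{s\to0}\int\psi(\gamma_0)\frac{w(\gamma_s)-w(\gamma_0)}s\de\ppi\ge-\int\psi\,\langle\nabla w,\nabla\varphi\rangle\de\nu .
\end{equation}
Fix $\lambda,M>0$, and put $f=\varphi+\lambda w$ and $\alpha=\psi(\gamma_0)\mathbf 1_{\{\rho_s(\gamma_s)\le M\}}\ppi$. By Lemma \ref{lem:rajala}, the marginals of $\alpha$ at times $0$ and $s$ are joined by a plan $\boldsymbol\eta$ whose marginals are at most $C_M\m$, with $C_M$ independent of $s$. By optimality, $\int\ell^2\de\boldsymbol\eta=s^2\int\ell^2\de\alpha$. The weak upper gradient inequality and Young's inequality give
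\[
\int\frac{f(\gamma_0)-f(\gamma_s)}s\de\alpha=\int\frac{f(\gamma_0)-f(\gamma_1)}s\de\boldsymbol\eta\le\frac12\int\ell^2\de\alpha+\frac12\iint_0^1|\nabla f|^2(\gamma_u)\de u\de\boldsymbol\eta .
\]
We have $(e_0)_\sharp\boldsymbol\eta\le\psi\nu$ and $\int\ell\de\boldsymbol\eta=O(s)$. Approximating $|\nabla f|^2$ in $L^1(B)$ by non-negative Lipschitz functions, we see that the upper limit of the double integral as $s\to0$ is at most $\int\psi|\nabla f|^2\de\nu$. The curves with $\rho_s(\gamma_s)>M$ contribute at most a constant times $\mu_s(\{\rho_s>M\})$, since $f$ is Lipschitz on $B$. Letting $M\to\infty$, we obtain
\[
\limsup_{s\to0}\int\psi(\gamma_0)\frac{f(\gamma_0)-f(\gamma_s)}s\de\ppi\le\frac12\int\psi(\gamma_0)\ell^2\de\ppi+\frac12\int\psi|\nabla f|^2\de\nu .
\]
On the other hand, for $\ppi$-a.e.\ $\gamma$ we have $\varphi(\gamma_0)-\varphi(\gamma_s)\ge(s-\frac{s^2}2)\ell^2$ and $\ell\ge|\nabla\varphi|(\gamma_0)$. Hence the left-hand side of \eqref{eq:dir} is at least
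\[
\frac1{2\lambda}\int\psi\,\big(|\nabla\varphi|^2-|\nabla(\varphi+\lambda w)|^2\big)\de\nu ,
\]
and \eqref{eq:dir} follows as $\lambda\to0$.

\emph{Step 2.} Fix $\varepsilon>0$ and put $g_s=U'(\beta(w\vee\varepsilon s))$. Convexity of $U$ gives $U(\rho_s)\ge g_s\rho_s-w\vee\varepsilon s$, while $U(\rho)\le g_s\rho-w$. Thus
\begin{equation}\label{eq:below}
\frac{S(\mu_s)-S(\nu)}s\ge\int\frac{g_s(\gamma_s)-g_s(\gamma_0)}s\de\ppi-\varepsilon\,\m(B).
\end{equation}
Choose $L$ with $|w(\gamma_s)-w(\gamma_0)|\le Ls$ for $\ppi$-a.e.\ $\gamma$. Put $a=w(\gamma_0)\vee\varepsilon s$ and $b=w(\gamma_s)\vee\varepsilon s$. Then $a\le(1+L/\varepsilon)b$, so $\rho(\gamma_0)\le\beta(a)\le(1+L/\varepsilon)\beta(b)$. Since $(U'\circ\beta)'=1/\beta$, the integrand in \eqref{eq:below} is at least $-L/\beta(b)\ge-C_\varepsilon/\rho(\gamma_0)$.

For $\delta>0$, the curves with $w(\gamma_0)\le\delta$ therefore contribute at least $-C_\varepsilon\m(\{0<w\le\delta\})$. On the other curves, as $s\to0$, the integrand equals
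\[
\frac{w(\gamma_s)-w(\gamma_0)}{s\,\rho(\gamma_0)}+O_\delta(s).
\]
Apply \eqref{eq:dir} with $\psi=\mathbf 1_{\{w>\delta\}}/\rho$, then let $\delta\to0$ and $\varepsilon\to0$. Since $|\nabla w|=0$ a.e.\ on $\{w=0\}$, we get
\[
\liminf_{s\to0}\frac{S(\mu_s)-S(\nu)}s\ge-\int\langle\nabla w,\nabla\varphi\rangle\de\m .
\]
By \eqref{eq:CD} and dominated convergence, this lower limit is at most the right-hand side of \eqref{eq:tangent}.
\end{proof}

The next lemma provides one implicit step of the equation $\partial_\tau\rho=\Delta P(\rho)$, localized to the ball at the cost of an error $o(\tau)$.

\begin{lemma}\label{lem:resolvent}
Let $\rho\le\Lambda$ be a probability density supported in $B_r$. There are uniformly bounded probability densities $\rho_\tau$, for small $\tau>0$, supported in $B_{4r}$, such that $P(\rho_\tau)$ is Lipschitz, $\rho_\tau\to\rho$ in $L^1(\m)$ as $\tau\to0$, and
\begin{equation}\label{eq:res}
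\int\varphi\,(\rho-\rho_\tau)\de\m=\tau\int\langle\nabla P(\rho_\tau),\nabla\varphi\rangle\de\m+o(\tau),
\end{equation}
uniformly over all $\varphi$ with $\sup_B|\varphi|+\Lip(\varphi|_B)\le1$.
\end{lemma}

\begin{proof}
Let $H$ be the closure, in the Sobolev norm, of the Lipschitz functions supported in $B$. It is a Hilbert space, dense in $L^2(B)$. Extend $\beta$ to an odd function, and minimize over $H$ the convex functional
\[
w\mapsto\int\Big(\frac\tau2|\nabla w|^2+\int_0^w\beta(v)\de v-\rho w\Big)\de\m .
\]
Truncation to $[0,P(\Lambda)]$ does not increase it. So there is a minimizer $w=w_\tau$ with $0\le w\le P(\Lambda)$, and
\begin{equation}\label{eq:EL}
\int\zeta\,(\rho-\beta(w))\de\m=\tau\int\langle\nabla w,\nabla\zeta\rangle\de\m\qquad\text{for all }\zeta\in H.
\end{equation}
Taking $\zeta=w$ gives $\|\nabla w\|_{L^2}=O(\tau^{-1/2})$. As $\tau\to0$, the minimum tends to that of the functional without the gradient term, by density of $H$. The remaining integrand is strictly convex and is minimized at $P(\rho)$. Hence $w\to P(\rho)$ in measure, and so in $L^2$.

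Let $\eta$ be Lipschitz, equal to $0$ on $B_r$ and to $1$ outside $B_{2r}$. Taking $\zeta=\eta^2w$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:tail1}
\int_{B\setminus B_{2r}}|\nabla w|^2\de\m\le4\int w^2|\nabla\eta|^2\de\m=o(1).
\end{equation}
Next take $\zeta\ge0$ Lipschitz, equal to $1$ on $B_{4r}\setminus B_{3r}$ and to $0$ outside $B_{5r}\setminus B_{2r}$. Then \eqref{eq:EL} and \eqref{eq:tail1} give
\begin{equation}\label{eq:tail2}
\int_{B_{4r}\setminus B_{3r}}\beta(w)\de\m=o(\tau).
\end{equation}
Finally, let $\chi\colon\X\to[0,1]$ be Lipschitz, equal to $1$ on $B_{3r}$ and to $0$ outside $B_{4r}$, and take $\zeta=\chi\varphi$. By \eqref{eq:tail2}, $\|\chi\beta(w)-\beta(\chi w)\|_{L^1}=o(\tau)$. By \eqref{eq:tail1} and the convergence of $w$,
\[
\langle\nabla w,\nabla(\chi\varphi)\rangle-\langle\nabla(\chi w),\nabla\varphi\rangle=\varphi\langle\nabla w,\nabla\chi\rangle-w\langle\nabla\chi,\nabla\varphi\rangle
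\]
tends to $0$ in $L^1$, uniformly in $\varphi$. So \eqref{eq:res} holds for the density $\beta(\chi w)$.

By truncation and Mazur's lemma, $w$ is a limit in $H$ of Lipschitz functions with values in $[0,P(\Lambda)]$. Replacing $w$ by a sufficiently close one, for each $\tau$, preserves \eqref{eq:res} and the convergence to $\rho$. The choice $\varphi=1$ shows that the resulting density has mass $1+o(\tau)$. Normalizing it multiplies its pressure by $1+o(\tau)$, which again preserves \eqref{eq:res}.
\end{proof}

\begin{prop}\label{prop:hilb}
The ball $B(o,r)$ has property {\rm(I)}.
\end{prop}

\begin{proof}
Let $\ppi$, $t$ and $J$ be as in the definition. By \eqref{eq:mono} we may assume $J\subset[0,2r]$. Apply Lemma \ref{lem:resolvent} to the density of $\mu_t$, and write $\nu_\tau=\rho^\tau\m$ for the resulting measures and $w_\tau=P(\rho^\tau)$. For $i=0,1$, let $\varphi^i_\tau$ be a potential from $\nu_\tau$ to $\mu_i$. Kantorovich duality and \eqref{eq:res} give
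\[
\tfrac12W^2(\mu_t,\mu_i)-\tfrac12W^2(\nu_\tau,\mu_i)\ge\int\varphi^i_\tau\de(\mu_t-\nu_\tau)=\tau\int\langle\nabla w_\tau,\nabla\varphi^i_\tau\rangle\de\m+o(\tau).
\]
The measure $\mu_t$ minimizes $(1-t)W^2(\cdot,\mu_0)+tW^2(\cdot,\mu_1)$. We add the two inequalities with weights $1-t$ and $t$, and use Lemma \ref{lem:tangent}. This gives optimal couplings $\q^i_\tau$ of $\nu_\tau$ and $\mu_i$ such that
\[
\liminf_{\tau\to0}\big((1-t)I^0_\tau+tI^1_\tau\big)\ge0,\qquad I^i_\tau=\int\dot\Phi_{\di(x,y)}\big(V(\rho^\tau(x)),V(\rho_i(y))\big)\de\q^i_\tau .
\]

As $\tau\to0$ we have $S(\nu_\tau)\to S(\mu_t)$. The couplings $\q^i_\tau$ are tight, and their limit points are optimal couplings of $\mu_t$ and $\mu_i$. By Lemma \ref{lem:length}(ii), these are concentrated on $\{\di\in|t-i|J\}$. The function $\dot\Phi_\theta$ is affine in its arguments, is continuous in $\theta$, and inherits \eqref{eq:mono}. The terms of the integrand that depend on $\di(x,y)$ are uniformly bounded. Writing $a=S(\mu_0)$, $b=S(\mu_1)$ and $c=S(\mu_t)$, we conclude that
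\[
(1-t)\,\dot\Phi_{t\theta_J}(c,a)+t\,\dot\Phi_{(1-t)\theta_J}(c,b)\ge0 .
\]
The left-hand side is affine in $c$, and strictly decreasing because $\theta_J<D/2$. It vanishes at $c=f(t)$, where $f(s)=\Phi^s_{\theta_J}(a,b)$. Indeed, by \eqref{eq:ode} the two values of $\dot\Phi$ are then $-tf'(t)$ and $(1-t)f'(t)$. Hence $c\le f(t)$, which is \eqref{eq:I}.
\end{proof}

\subsection{Propagation along a regular plan}

From now on, non-branching and Hilbertianity are used only through property (I).

\begin{prop}\label{prop:regular}
Let $\ppi$ be a regular plan with $\ell<D$ almost everywhere, and let $t\in(0,1)$.
\begin{itemize}
\item[(i)] Suppose that $\ell\in J=[0,\theta]$ almost everywhere, with $\theta<D$, and that $\mu_i\le\Lambda_i\m$ for $i=0,1$. Then $\mu_t\le\Lambda\m$, where $V(\Lambda)=\Phi^t_{\theta_J}(V(\Lambda_0),V(\Lambda_1))$.
\item[(ii)] Suppose that $\mu_0,\mu_1$ have finite entropy, and that \eqref{eq:growth} holds if $N=\infty$. Then \eqref{eq:CD} holds with $\q=(e_0,e_1)_\sharp\ppi$.
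\end{itemize}
\end{prop}

\begin{proof}
Fix $k\in\mathbb N$. Choose a compact set of geodesics, contained in $\{\ell<D\}$, of $\ppi$-measure larger than $1-1/k$. The union $Y$ of their images is compact. So there is $\delta>0$ such that every set of diameter at most $\delta$ meeting $Y$ lies in a ball with property (I). Choose times $0=t_0<\dots<t_n=1$, including $t$, such that these geodesics have length at most $\delta/3$ on each $[t_i,t_{i+1}]$. Discarding a set of small measure, we obtain a set $E_k$ of these geodesics with $\ppi(E_k)>1-1/k$ on which all the functions $\rho_{t_i}(\gamma_{t_i})$ are bounded.

We claim that every restriction $\ppi'$ of $\ppi|_{E_k}$, with marginals $\mu'_s=\rho'_s\m$, satisfies
\begin{equation}\label{eq:core}
\int V(\rho'_t)\de\mu'_t\le\int\Phi^t_{\ell(\gamma)}\big(V(\rho_0(\gamma_0)),V(\rho_1(\gamma_1))\big)\de\ppi' .
\end{equation}
All the integrals below are finite, since the densities are bounded and $\m(Y)<\infty$ if $N=\infty$. Note that \eqref{eq:I} can be written as
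\begin{equation}\label{eq:Ihom}
\int V(\rho_t)\de\mu_t\le\int\Phi^t_{\theta_J}\big(V(\rho_0(\gamma_0)),V(\rho_1(\gamma_1))\big)\de\ppi ,
\end{equation}
and that this form is invariant under multiplication of the plan by a constant.

Suppose first that the lengths of $\ppi'$ lie in a compact interval $J'\subset[0,D)$. Partition $Y$ into finitely many Borel sets $A_j$ of diameter at most $\delta/3$. For fixed $0<i<n$, apply \eqref{eq:Ihom} to each plan $\ppi'|_{\{\gamma_{t_i}\in A_j\}}$, restricted to $[t_{i-1},t_{i+1}]$. At time $t_i$ its density is exactly $\rho'_{t_i}\mathbf 1_{A_j}$. At times $t_{i\pm1}$ its density is at most $\rho'_{t_{i\pm1}}$. We sum over $j$ and use that $V$ is increasing. It follows that the entropies of the normalized measures $\mu'_{t_i}$ satisfy the hypothesis of Lemma \ref{lem:max} with $\theta=\theta_{J'}$. Hence \eqref{eq:Ihom} holds for $\ppi'$ and $J'$. Since $\rho'_0\le\rho_0$ and $\rho'_1\le\rho_1$, we get \eqref{eq:core} with $\theta_{J'}$ in place of $\ell(\gamma)$.

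For general $\ppi'$, partition the range of $\ell$ into short intervals. By Lemma \ref{lem:length}(i), the corresponding parts of $\ppi'$ have mutually singular marginals at time $t$. Summing their inequalities and refining the partition proves \eqref{eq:core}.

Let $\rho^k_t\le\rho_t$ be the density at time $t$ of $\ppi|_{E_k}$. Along a subsequence, $\rho^k_t\to\rho_t$ almost everywhere. For (i), apply \eqref{eq:core} to $\ppi|_{E_k\cap\{\gamma_t\in A\}}$ with $A=\{\rho^k_t>\Lambda\}$. This forces $\m(A)=0$, and we let $k\to\infty$.

For (ii), apply \eqref{eq:core} to $\ppi|_{E_k}$ and use Fatou's lemma on the left. If $N<0$, all integrands are non-negative. If $N=\infty$, the integrand on the right is in $L^1(\ppi)$. On the left we use the integrable lower bound $U(\rho^k_t)\ge-F\rho_t-e^{-F}$, where $F=C\di^2(o,\cdot)$ is as in \eqref{eq:growth}.
\end{proof}

This already removes local compactness, and the passage to $K'<K$, from \cite[Theorem 4.4]{MR}. If $N<0$ and the measures with finite entropy and bounded support form a geodesic space, then (ii), applied to each $N'\in[N,0)$, gives $\CD^*(K,N)$ in the sense of \cite{MR}. This holds for any quasi-Radon measure. It remains to dispense with the assumption that such geodesics exist.

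\section{Local-to-global Property}\label{sec:4}

\begin{theorem}\label{thm:main}
Let $K\in\R$ and $N\in(-\infty,0)\cup\{\infty\}$. Let $(\X,\di)$ be a complete and separable length space, and let $\m$ be a Borel measure with full support which satisfies one of the following:
\begin{itemize}
\item[(a)] $N=\infty$ and $\m$ is locally finite;
\item[(b)] $N<0$ and $\m$ is finite on bounded sets;
\item[(c)] $N<0$, $\m$ is quasi-Radon, $\X$ is locally compact, and $\mathcal S_\m$ contains no non-constant geodesic.
\end{itemize}
Suppose that $(\X,\di,\m)$ satisfies $\CD^*(K,N)$ locally, and that it is locally essentially non-branching or locally infinitesimally Hilbertian. Then it satisfies $\CD^*(K,N)$ globally.

More precisely, any two absolutely continuous measures in $\Prob_2(\X)$ with an optimal coupling concentrated on $\{\di<D\}$ are joined by a regular plan. Moreover, \eqref{eq:CD} holds along every regular plan whose endpoints have finite entropy.
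\end{theorem}

We keep these hypotheses until the end of the proof. Call a pair $(x_0,x_1)$ \emph{good} if $\di(x_0,x_1)<D$ and there is $r>0$ such that any two bounded probabilities, concentrated on $B(x_0,r)$ and $B(x_1,r)$ respectively, are joined by a regular plan. By \eqref{eq:CD} and (W1), every pair of points in a small ball is good. We shall prove that every pair at distance less than $D$ is good.

\begin{lemma}\label{lem:glue}
If two absolutely continuous measures $\mu_0,\mu_1\in\Prob_2(\X)$ have an optimal coupling $\q$ concentrated on good pairs, then they are joined by a regular plan with $\ell<D$ almost everywhere.
\end{lemma}

\begin{proof}
By separability we can write $\q=\sum_j\q_j$, where each $\q_j$ has bounded marginals and is concentrated on a product of two balls as in the definition of a good pair. We take the radii so small that $\di(x_0,x_1)+2r<D$. Join the marginals of $\q_j$ by a regular plan $\ppi_j$. Then $\sum_j\ppi_j$ has endpoints $\mu_0,\mu_1$, cost at most that of $\q$, and absolutely continuous marginals at all times.
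\end{proof}

The next estimate is Sturm's volume growth argument \cite[Theorem 4.24]{St1}.

\begin{lemma}\label{lem:volume}
Let $N=\infty$. Suppose that $\m(B(x,2\delta))<\infty$ and that all pairs in $B(x,\delta)\times B(x,R)$ are good. Then, with $K^-=\max\{-K,0\}$,
\[
\m(B(x,R))\le\m(B(x,\delta))\Big(\frac{\m(B(x,2\delta))}{\m(B(x,\delta))}\Big)^{1+R/\delta}e^{K^-(R+\delta)^2/2}.
\]
\end{lemma}

\begin{proof}
Let $A\subset B(x,R)$ be compact with $\m(A)>0$. By Lemma \ref{lem:glue}, the normalized restrictions of $\m$ to $B(x,\delta)$ and to $A$ are joined by a regular plan. For $t=\delta/(R+\delta)$, the measure $\mu_t$ is concentrated on $B(x,2\delta)$. So Proposition \ref{prop:regular}(i) gives
\[
1\le\m(B(x,2\delta))\,\m(B(x,\delta))^{t-1}\,\m(A)^{-t}\,e^{K^-t(R+\delta)^2/2}.
\]
Solve for $\m(A)$ and use inner regularity.
\end{proof}

We come to the inductive step.

\begin{prop}\label{prop:step}
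Let $L=\di(x_0,x_1)\in(0,D)$. If all pairs of points of $B(x_0,2L)$ at distance at most $3L/4$ are good, then $(x_0,x_1)$ is good.
\end{prop}

\begin{proof}
Choose $\eta>0$ such that
\[
\theta:=\tfrac23L+4\eta<\min\big\{\tfrac34L,\tfrac23D\big\},
\]
and introduce the closed sets
\begin{align*}
Z_1&=\{y:\ \di(x_0,y)\le\tfrac13L+\eta,\ \ \di(y,x_1)\le\tfrac23L+2\eta\},\\
Z_2&=\{y:\ \di(x_0,y)\le\tfrac23L+2\eta,\ \ \di(y,x_1)\le\tfrac13L+\eta\}.
\end{align*}
Let $0<r\le\eta$. A \emph{path} is a quadruple $(y_0,y_1,y_2,y_3)$ with $y_0\in B(x_0,r)$ and $y_3\in B(x_1,r)$. Its \emph{action} is $3\sum_{i=1}^3d_i^2$, where $d_i=\di(y_{i-1},y_i)$. We call it \emph{short} if its action is at most $(L+9r)^2$. The mean $\bar d$ of the $d_i$ along a short path satisfies $L-2r\le3\bar d\le L+9r$, and
\[
3\sum_i(d_i-\bar d)^2\le(L+9r)^2-(L-2r)^2 .
\]
We can therefore fix $r$ so small that every short path has $d_i\le\frac13L+\eta-r$ for all $i$. In particular, $y_1\in Z_1$ and $y_2\in Z_2$.

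Since $\X$ is a length space, there are $p_1,p_2$ such that the three steps of $(x_0,p_1,p_2,x_1)$ are at most $\frac13L+r$. Fix probabilities $\lambda_i\le C_0\m$ concentrated on $B(p_i,r)$. Every path with $y_i\in B(p_i,r)$ for $i=1,2$ is short.

Now let $\mu_0,\mu_1\le\Lambda\m$ be probabilities concentrated on $B(x_0,r)$ and $B(x_1,r)$. For $\nu_1,\nu_2\in\Prob_2(\X)$ put
\[
\mathcal A(\nu_1,\nu_2)=3\big(W^2(\mu_0,\nu_1)+W^2(\nu_1,\nu_2)+W^2(\nu_2,\mu_1)\big).
\]
Finitely supported measures are dense in $\Prob_2(\X)$ and $\X$ is a length space, so $\inf\mathcal A=W^2(\mu_0,\mu_1)$. Since $\m$ has full support, bounded measures are dense too. Hence for each $\varepsilon>0$ there are $\nu_1,\nu_2\le M\m$ with
\begin{equation}\label{eq:almost}
\mathcal A(\nu_1,\nu_2)\le W^2(\mu_0,\mu_1)+\varepsilon .
\end{equation}
The constant $M$ depends on $\varepsilon$. We remove this dependence by alternating two operations, neither of which increases $\mathcal A$.

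\emph{Step 1: rerouting long paths.} Glue optimal couplings of consecutive measures in $(\mu_0,\nu_1,\nu_2,\mu_1)$. This gives a probability on paths with mean action $\mathcal A(\nu_1,\nu_2)$. On each path that is not short, replace $(y_1,y_2)$ by an independent pair with law $\lambda_1\otimes\lambda_2$. The action of that path decreases, and all paths become short. The new middle marginals, still denoted $\nu_1$ and $\nu_2$, are supported in $Z_1$ and $Z_2$ and are bounded by $(M+C_0)\m$.

\emph{Step 2: shortening.} All distances between $B(x_0,r)$ and $Z_2$ are at most $\frac23L+3\eta$. So Lemma \ref{lem:glue} gives a regular plan from $\mu_0$ to $\nu_2$. Replace $\nu_1$ by its midpoint $\nu_1'$. This measure is supported in $B(x_0,L)$, and the distance from any point of its support to any point of $B(x_1,r)$ is at most
\[
\tfrac12\big(\tfrac23L+3\eta\big)+\big(\tfrac13L+\eta\big)+r\le\theta .
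\]
We can thus replace $\nu_2$ by the midpoint $\nu_2'$ of a regular plan from $\nu'_1$ to $\mu_1$. Passing to a midpoint does not increase $\mathcal A$. By Proposition \ref{prop:regular}(i),
\[
\nu_1'\le\Psi(M+C_0)\,\m,\qquad\nu_2'\le\Psi\big(\Psi(M+C_0)\big)\,\m ,
\]
where $\Psi$ is defined by $V(\Psi(s))=\Phi^{1/2}_{\theta_J}(V(\Lambda),V(s))$, with $J=[0,\theta]$.

\emph{Step 3: contraction of the density bound.} If $N=\infty$, then $\Psi(s)$ is a constant times $\sqrt s$. If $N<0$, then $\Psi(s)/s\to\sigma^{(1/2)}(\theta_J)^{-N}$ as $s\to\infty$. Here $\sigma^{(1/2)}(\theta_J)=\frac12$ for $K\ge0$. For $K<0$,
\[
\sigma^{(1/2)}(\theta_J)=\frac1{2\cos\frac{\pi\theta}{2D}}<1,\qquad\text{because }\theta<\tfrac23D .
\]
In every case $\Psi(s)\le\kappa s+C_1$, with $\kappa<1$ and $C_1$ independent of $\varepsilon$. So Steps 1 and 2 turn the bound $M$ into $\kappa(M+C_0)+2C_1$. After finitely many repetitions and a final application of Step 1, the pair $(\nu_1,\nu_2)$ satisfies \eqref{eq:almost} and is bounded by $M_*\m$, with $M_*$ independent of $\varepsilon$. Its first component $\nu^\varepsilon$ is supported in $Z_1$ and satisfies
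\begin{equation}\label{eq:third}
3W^2(\mu_0,\nu^\varepsilon)+\tfrac32W^2(\nu^\varepsilon,\mu_1)\le W^2(\mu_0,\mu_1)+\varepsilon .
\end{equation}
Note that a point of $Z_1$ is at distance at most $\theta$ from every point of $B(x_0,r)\cup B(x_1,r)$, so all these pairs are good.

\emph{Step 4: the limit in cases {\rm(a)} and {\rm(b)}.} The set $Z_1\subset B(x_0,L/2)$ has finite measure. In case (a), this follows from Lemma \ref{lem:volume} with $R=L/2$ and $\delta<L/4$ small. The measures $\nu^\varepsilon\le M_*\m|_{Z_1}$ are therefore tight. Let $\nu\le M_*\m|_{Z_1}$ be a limit point as $\varepsilon\to0$. It satisfies \eqref{eq:third} with $\varepsilon=0$, which forces
\[
W(\mu_0,\nu)=\tfrac13W(\mu_0,\mu_1),\qquad W(\nu,\mu_1)=\tfrac23W(\mu_0,\mu_1).
\]
By Lemma \ref{lem:glue} there are regular plans from $\mu_0$ to $\nu$ and from $\nu$ to $\mu_1$. By (W2), their concatenation is a regular plan from $\mu_0$ to $\mu_1$.

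\emph{Step 5: the limit in case {\rm(c)}.} Now $\X$ is proper by the Hopf--Rinow theorem. Concatenate regular plans from $\mu_0$ to $\nu^\varepsilon$ and from $\nu^\varepsilon$ to $\mu_1$, run on $[0,\frac13]$ and $[\frac13,1]$. We obtain measures on a compact set of Lipschitz curves. Their kinetic energy is the left-hand side of \eqref{eq:third}. By Proposition \ref{prop:regular}(i), their time marginals are at most $C\m$, with $C$ independent of $\varepsilon$. A limit point $\ppi$ has kinetic energy at most $W^2(\mu_0,\mu_1)$, so it is a plan. Since $\m$ is Radon on the open set $\X\setminus\mathcal S_\m$, the marginals of $\ppi$ are at most $C\m$ on that set.

Almost every curve is a non-constant geodesic and $\mathcal S_\m$ is closed. So for almost every $\gamma$ there is a rational $s\in(\frac13,\frac23)$ with $\gamma_s\notin\mathcal S_\m$. Accordingly we write $\ppi=\sum_j\ppi_j$, where $\ppi_j$ has absolutely continuous marginals at times $0$, $s_j$ and $1$. The pairs $(\gamma_0,\gamma_{s_j})$ and $(\gamma_{s_j},\gamma_1)$ lie in $B(x_0,2L)$, at distance at most $\frac23(L+2r)\le\theta$, so they are good. By Lemma \ref{lem:glue} and (W2), the endpoints of $\ppi_j$ are joined by a regular plan. The sum of these plans is a regular plan from $\mu_0$ to $\mu_1$.
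\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some pair at distance $L<D$ is not good. Pairs on the diagonal are good, so Proposition \ref{prop:step} produces a sequence of pairs $(x^k,y^k)$, none of them good, with
\[
\di(x^k,y^k)\le(3/4)^kL,\qquad\di(x^k,x^{k+1})\le2(3/4)^kL .
\]
By completeness, $x^k$ and $y^k$ converge to the same point. They eventually lie in a small ball around it, where all pairs are good. This is a contradiction.

Thus all pairs at distance less than $D$ are good, and Lemma \ref{lem:glue} gives the regular plans. If $N=\infty$, Lemma \ref{lem:volume} gives $\m(B(x,R))\le e^{C(1+R^2)}$ for all $R$, hence \eqref{eq:growth}. Finally, let $\ppi$ be a regular plan whose endpoints have finite entropy. If $\ell<D$ almost everywhere, \eqref{eq:CD} is Proposition \ref{prop:regular}(ii). Otherwise its right-hand side is infinite. When $N<0$, the same argument applies to this plan with each $N'\in[N,0)$, the inequality being trivial if an endpoint has infinite $N'$-entropy.
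\end{proof}

By \cite{Ra16}, the two alternative hypotheses of non-branching and Hilbertianity cannot both be dropped, already for $N=\infty$. In the Riemannian case we obtain the following characterization.

\begin{corollary}\label{cor:rcd}
Let $(\X,\di)$ be a complete and separable length space, and let $\m$ be a locally finite Borel measure with full support. Then $(\X,\di,\m)$ is an $\RCD(K,\infty)$ space if and only if it is locally infinitesimally Hilbertian and satisfies $\CD(K,\infty)$ locally.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, Theorem \ref{thm:main} gives $\CD(K,\infty)$ and \eqref{eq:growth}. By locality of weak gradients and separability, \eqref{eq:par} holds for all Lipschitz functions with bounded support. These are dense in energy in the Sobolev space \cite{AGS1}. By lower semicontinuity, the Cheeger energy satisfies
\[
\mathsf{Ch}(f+g)+\mathsf{Ch}(f-g)\le2\mathsf{Ch}(f)+2\mathsf{Ch}(g).
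\]
Applying this to $f+g$ and $f-g$ gives the opposite inequality, so $\mathsf{Ch}$ is quadratic.
\end{proof}

\begin{corollary}
Let $(\X,\di,\m)$ be an $\RCD(K,\infty)$ space with full support. Every connected covering of $\X$, with the lifted length distance and the lifted measure, is an $\RCD(K,\infty)$ space. If $K>0$, every connected covering has finitely many sheets.
\end{corollary}

\begin{proof}
The covering is a complete length space, locally isomorphic to $\X$ as a metric measure space. It is separable, being a connected and locally separable metric space. Geodesics between nearby points stay near them, so both local hypotheses of Corollary \ref{cor:rcd} lift. If $K>0$, a $\CD(K,\infty)$ space has finite total mass \cite[Theorem 4.26]{St1}. The mass of the covering is $\m(\X)$ times the number of sheets, so this number is finite.
\end{proof}

\end{document}
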